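\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\lk}{lk}
\newcommand{\stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Color Classes and Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Even-Zohar and Hass (2022) showed that, for every $k\geq 2$, a closed combinatorial manifold is the all-color class of some $k$-colored closed manifold exactly when it is null-cobordant. We give a short proof that uses only elementary facts of PL topology. If $N=\partial W$, then $N$ is realized in the boundary of $W\times\Delta^{k-1}$, colored by the second coordinate. The converse follows from an explicit formula for the links in a color class. We also revisit the two other theorems highlighted in their work. The link formula yields the expected Euler characteristic of a random color class, and a compactness argument replaces the computer-generated configuration in their bound on the probability of an unknot.
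\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Coloring the vertices of a triangulated manifold divides it into regions, one for each color, and these regions meet along submanifolds. With three colors in dimension three, all the regions meet along curves. Sheffield and Yadin~\cite{SY} studied the percolation of such curves under a random coloring, and de Crouy-Chanel and Simon~\cite{CS} studied their knotting. Even-Zohar and Hass~\cite{EH} developed the construction for all dimensions and numbers of colors, and determined which manifolds it produces. Our main purpose is to give a simpler proof of their characterization \cite[Theorem~13]{EH}.

\smallskip
\noindent
\textbf{Theorem~\ref{main}.}
\textit{Fix $k\geq2$. A closed combinatorial manifold is PL homeomorphic to the all-color class of some $k$-colored closed combinatorial manifold if and only if it is null-cobordant.}
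\smallskip

The proof in~\cite{EH} realizes a null-cobordant manifold by adding one color at a time. Each step triangulates a double, follows the color classes through a collar by an isotopy, and builds a triangulated manifold bounded by the double, in preparation for the next step. The converse depends on three lemmas, which treat color classes in a simplex, in a manifold, and with some colors omitted.

Here all the colors are introduced together, by projecting $\partial(W\times\Delta^{k-1})$ to the simplex~$\Delta^{k-1}$. For the converse, passing to complementary faces displays every link in a color class as a join, from which one reads off whether it is a sphere or a ball. Neither direction needs an induction or an isotopy. The whole argument is contained in Sections~\ref{classes} and~\ref{which}.

Several of its ingredients are known. Preimages of dual cells under simplicial maps are a classical subject, see Cohen~\cite{Cohen}. The map to a simplex defined by a coloring is used in \cite[Lemma~5]{EH}, and the cells of its fibers are described by Musin \cite[Lemma~2.1]{Musin}. Splitting a link into a lower and an upper part is standard. It is applied to color classes in \cite[Lemma~6]{EH}, and by Knill~\cite{Knill}, who handles the lower part by induction. The space $\partial(W\times\Delta^{k-1})$ is familiar for $k=3$ as the open book with page~$W$ and trivial monodromy. What we add is the use of this space to realize a color class in one step, and the closed form of the lower link. No result of these four papers is assumed below.

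\smallskip
The last two sections are not needed for Theorem~\ref{main}. They prove the other two theorems stated in the introduction of~\cite{EH}, and stay closer to the original arguments. In Section~\ref{knots} we show that the unknot has probability $\exp(-\Theta(n))$ in a randomly colored cube of side~$n$ (Theorem~\ref{unknot}). We keep the exploration by nested cubes from~\cite{EH}, but obtain the knotted block it requires without a computer. In Section~\ref{euler} we derive the expected Euler characteristic density (Theorem~\ref{density}). The face count there is essentially that of~\cite{EH}, while the topological input comes directly from the link formula.

\section{Color Classes}
\label{classes}

This section defines color classes and describes them in two ways, locally as joins and globally as fibers. All complexes are finite, and a face is identified with its set of vertices. The barycentric subdivision of a complex~$K$ is denoted by~$K'$. Its simplices are the chains of nonempty faces of~$K$.

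We use the following textbook facts \cite[Chapters 1--2]{RS}. Spheres and balls are PL, and the boundary of a point is the $(-1)$-sphere~$\{\varnothing\}$, which is neutral for the join~$*$.
\begin{enumerate}
\item[(a)] A complex $W$ is a PL $d$-manifold, also called a \emph{combinatorial} manifold, exactly when its vertex links are $(d-1)$-spheres or $(d-1)$-balls. The vertices $v$ of~$\partial W$ are those whose link is a ball, and they satisfy $\lk_{\partial W}(v)=\partial\lk_W(v)$. If $W$ is closed, then the link of a face with $r$ vertices is a $(d-r)$-sphere.
\item[(b)] A join of spheres is a sphere. The join of a sphere $S$ and a ball $B$ is a ball with boundary $S*\partial B$.
\item[(c)] A product $X\times Y$ of compact PL manifolds is a PL manifold. Its boundary is the closed manifold $(\partial X\times Y)\cup(X\times\partial Y)$.
\item[(d)] A complex of convex polytopes can be triangulated without new vertices. It can also be triangulated barycentrically, with one simplex for each chain of nonempty cells.
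\end{enumerate}

\begin{definition}[\cite{EH}]
\label{class}
A \emph{$k$-coloring} of a simplicial complex $K$ is a map $c$ from its vertices to $[k]=\{1,\dots,k\}$. A point of $K$ receives the colors of all vertices at which its barycentric coordinate is largest. For nonempty $C\subseteq[k]$, the \emph{color class}~$K_C$ is the set of points that receive every color in~$C$. The \emph{all-color class} is~$K_{[k]}$.
\end{definition}

Consider a point in the open simplex of $K'$ given by a chain $\tau_0\subsetneq\dots\subsetneq\tau_j$. It is a positive combination of the barycenters of these faces, so its largest coordinates are those at the vertices of~$\tau_0$. Hence
\begin{equation}
\label{chains}
K_C\ \text{ is the subcomplex of $K'$ formed by the chains of faces $\sigma$ with $c(\sigma)\supseteq C$.}
\end{equation}

For a face $\sigma$, let $\sigma_i$ be the set of its vertices of color~$i$. If $C=\{i_1,\dots,i_m\}\subseteq c(\sigma)$, put
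$$ L_C(\sigma)\;=\;\partial\sigma_{i_1}*\dots*\partial\sigma_{i_m}*\rho\,, $$
where $\rho$ is the full simplex on the vertices of $\sigma$ whose colors are not in~$C$. This complex has dimension $|\sigma|-|C|-1$. By~(b), it is a sphere if $c(\sigma)=C$, and a ball otherwise.

\begin{lemma}
\label{link}
The link of a vertex $\sigma$ of $K_C$ is isomorphic to $L_C(\sigma)'*(\lk_K\sigma)'$. The isomorphism sends a face $\tau\subsetneq\sigma$ to $\sigma\setminus\tau$, and a face $\tau\supsetneq\sigma$ to $\tau\setminus\sigma$.
\end{lemma}

\begin{proof}
By~\eqref{chains}, a simplex of the link consists of a chain below $\sigma$ and a chain above~$\sigma$, chosen independently among the faces that carry all the colors of~$C$. Every face above $\sigma$ qualifies, which gives the factor $(\lk_K\sigma)'$. A face $\tau$ below $\sigma$ qualifies exactly when $\sigma\setminus\tau$ does not contain the whole of $\sigma_i$ for any $i\in C$. This says that $\sigma\setminus\tau$ is a face of~$L_C(\sigma)$.
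\end{proof}

Let $\Delta$ be a $(k-1)$-simplex with vertices $e_1,\dots,e_k$ and barycenter~$b$. A coloring defines a simplicial map $\phi:K\to\Delta$ by $\phi(v)=e_{c(v)}$.

\begin{lemma}
\label{fiber}
The all-color class $K_{[k]}$ is PL homeomorphic to $\phi^{-1}(b)$.
\end{lemma}

\begin{proof}
The fiber meets a simplex $\sigma$ only if $c(\sigma)=[k]$. In that case the intersection consists of the points $(x_1+\dots+x_k)/k$ with $x_i$ in the simplex~$\sigma_i$. It is a copy of the polytope $\sigma_1\times\dots\times\sigma_k$, whose nonempty faces arise in the same way from the faces $\tau\subseteq\sigma$ with $c(\tau)=[k]$. Thus the fiber is a complex of convex polytopes, whose cells are indexed by the faces of $K$ that carry all colors, with the same inclusions. By~\eqref{chains}, its barycentric triangulation is isomorphic to~$K_{[k]}$.
\end{proof}

\section{Which Manifolds Occur}
\label{which}

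A closed combinatorial manifold is \emph{null-cobordant} if it is PL homeomorphic to the boundary of a compact combinatorial manifold. A small example shows how a null-cobordism gives a coloring.

\begin{example}
Let $N$ be the two endpoints of an interval~$W$, and let $k=3$. Then $W\times\Delta$ is a triangular prism, with three edges parallel to~$W$. Give the ends of these edges the colors $1$, $2$ and~$3$ respectively, and cut each rectangular side along a diagonal. Every rectangle has only two colors. So the all-color class of the boundary sphere consists of the centers of the two triangular ends, which form a copy of~$N$.
\end{example}

The same construction works in general.

\begin{theorem}
\label{main}
Fix $k\geq2$. A closed combinatorial manifold $N$ is PL homeomorphic to the all-color class of some $k$-colored closed combinatorial manifold $M$ if and only if $N$ is null-cobordant.
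\end{theorem}

\begin{proof}
Suppose that $N=\partial W$ with $W$ compact. By~(c),
$$ M\;=\;\partial(W\times\Delta)\;=\;(N\times\Delta)\,\cup\,(W\times\partial\Delta) $$
is a closed PL manifold. It is a complex of products of simplices, which we triangulate without new vertices using~(d). Give the vertex $(w,e_i)$ the color~$i$. The projection $M\to\Delta$ is affine on every simplex and agrees with $\phi$ on the vertices, so it equals~$\phi$. Since $b\notin\partial\Delta$, Lemma~\ref{fiber} gives
$$ M_{[k]}\;\cong\;\phi^{-1}(b)\;=\;N\times\{b\}\,. $$

Conversely, let $M$ be any $k$-colored closed combinatorial $d$-manifold, and let $W=M_{[k-1]}$. We show that $W$ is a manifold with boundary~$M_{[k]}$. By Lemma~\ref{link}, the link of a vertex $\sigma$ of $W$ is
$$ (\partial\sigma_1*\dots*\partial\sigma_{k-1}*\sigma_k)'\,*\,(\lk_M\sigma)'\,. $$
By (a) and~(b), this is a $(d-k+1)$-sphere if $\sigma_k$ is empty, and a $(d-k+1)$-ball otherwise. Therefore $W$ is a compact combinatorial manifold, and $\partial W$ has the same vertices as~$M_{[k]}$. The link of such a vertex in $\partial W$ is the boundary of that ball, namely
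$$ (\partial\sigma_1*\dots*\partial\sigma_{k-1}*\partial\sigma_k)'\,*\,(\lk_M\sigma)'\,. $$
By Lemma~\ref{link} this is also its link in~$M_{[k]}$, under the same identification. Two subcomplexes of $M'$ with the same vertices and the same vertex links coincide, so $\partial W=M_{[k]}$.
\end{proof}

\begin{remark}
The double of a manifold $X$ is $\partial(X\times[0,1])$, so the repeated doubling in~\cite{EH} can be viewed as building $\partial(W\times[0,1]^{k-1})$ one interval at a time. Replacing the cube with a simplex leaves this space unchanged, and supplies the coloring along with it.
\end{remark}

\section{Random Knots}
\label{knots}

Let $B_n^d$ be the cube $[0,n]^d$ with the following triangulation. Its faces are the chains of lattice points $v_1<\dots<v_r$, in the coordinatewise order, with $v_r-v_1\in\{0,1\}^d$. In this section $B_n=B^3_n$, and we abbreviate a point such as $(0,1,1)$ to~$011$.

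We recall the model of~\cite{CS}, with the conventions of \cite[\S5]{EH}. The boundary of $B_n$ is covered by three disks: a blue one where $x=0$ or $z=n$, a green one where $z=0$ or $y=n$, and a red one where $y=0$ or $x=n$. Boundary vertices take the color of their disk, with ties resolved for blue over green, green over red, and red over blue. The corners $000$ and $(n,n,n)$, which lie in all three disks, are green. Interior vertices are colored independently and uniformly.

Every tetrahedron has zero or two 3-colored triangles. In the latter case the all-color class joins their centers, and we may straighten it there to a segment. The boundary has just two 3-colored triangles: $t_0=\{000,001,011\}$, colored green, red and blue in this order, and one at the opposite corner. The component that connects them is called \emph{the arc}. Closing it along the boundary gives the random knot.

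\begin{lemma}
\label{block}
For some $s$, there is a coloring of the interior vertices of $B_s$ whose knot is nontrivial.
\end{lemma}

\begin{proof}
In the unit cube $Q$, take a properly embedded polygonal path $\gamma$ from $000$ to $111$ that is tied in a trefoil. Let $T$ be a regular neighborhood of~$\gamma$, a tube meeting $\partial Q$ in its two end disks. The colored disks cut the open annulus $A=\partial Q\setminus\gamma$ into three strips. Cover the circle by three closed thirds, one for each color, and choose a homotopy equivalence $f:A\to S^1$ that takes each strip into the third of its color. The groups $H_1(A)$ and $H_1(Q\setminus\gamma)$ are both infinite cyclic, generated by a meridian of~$\gamma$, so $f$ extends continuously to $Q\setminus\gamma$.

Identify $B_s$ with $Q$ by scaling. Give each interior vertex $v\notin\gamma$ the color of a third that contains~$f(v)$, and color the interior vertices on $\gamma$ arbitrarily. The boundary vertices off $\gamma$ already obey the same rule. Away from any neighborhood of~$\gamma$, the map $f$ is uniformly continuous. So for large~$s$, the image of any simplex not contained in $T$ is too short to meet all three thirds. It follows that the arc stays in~$T$, and it runs from one end disk to the other.

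The knot therefore has winding number one in a solid torus whose core is a trefoil. By Schubert's inequality~\cite{Schubert}, a knot with winding number $w$ in a solid torus has genus at least $|w|$ times the genus of the core. Hence this knot is nontrivial.
\end{proof}

We will steer the arc as follows. Let $v_0<v_1<v_2$ be a 3-colored translate of~$t_0$, and put $v_{i+3}=v_i+111$. Any four consecutive points of this \emph{helix} span a tetrahedron. As long as the colors along the helix repeat with period three, the all-color class passes through the centers of the triangles $\{v_i,v_{i+1},v_{i+2}\}$, along a straight line in direction~$111$.

\begin{theorem}[{\cite[Theorem~28]{EH}}]
\label{unknot}
The random knot in $B_n$ is trivial with probability $\exp(-\Theta(n))$.
\end{theorem}

\begin{proof}
For the upper bound we follow~\cite{EH}, using the block from Lemma~\ref{block}. Let $m\geq1$ and $m+s+1<n$, and condition on the colors in the subcube~$B_m$. They determine the triangle $t$ through which the arc first leaves~$B_m$. After permuting the axes, $t=a+t_0$, where $a=(m,i,j)$ and $0\leq i,j<m$. The cube $R=a+111+B_s$ lies in $B_{m+s+1}\setminus B_m$ and in the interior of~$B_n$. With conditional probability $\varepsilon=3^{-(s+1)^3}$, it is colored as in Lemma~\ref{block}, with the colors renamed so that $t+111$ is colored like~$t$.

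In that event the helix leads the arc from $t$ to $t+111$, where it enters~$R$. As $\partial R$ has only two 3-colored triangles, the knot of Lemma~\ref{block} is a connected summand of the random knot. The latter is then nontrivial, because genus is additive under connected sum \cite[Chapter~2]{Lickorish}. The event depends only on the colors in~$B_{m+s+1}$. Taking $m=1,\,s+2,\,2s+3,\dots$ in turn gives
$$ P[\text{unknot}]\;\leq\;(1-\varepsilon)^{\lfloor (n-2)/(s+1)\rfloor}\,. $$

For the lower bound, let $n\geq3$. Suppose that the helix starting at $t_0$ is colored periodically up to $(n-1,n-1,n-1)$, and that $(n-1,n-2,n-1)$ is red. This prescribes $3n-4$ interior vertices. Subtract $n-2$ from all coordinates. Then $001,101,212$ are red, $011,112$ are blue, and $111,222$ are green. The arc runs straight to the triangle $\{001,011,111\}$, and finishes by crossing
$$ \{001,111,112\},\quad \{101,111,112\},\quad \{111,112,212\},\quad \{112,212,222\}\,. $$
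The function $x+y+z$ increases strictly along the whole arc. Sliding each point within its level plane isotopes the arc to a chord of the cube, so the knot is trivial. Hence $P[\text{unknot}]\geq3^{-(3n-4)}$.
\end{proof}

\section{Euler Characteristic}
\label{euler}

Let $M$ be a closed triangulated $d$-manifold. As in \cite[\S4]{EH}, the subdivision $M_n$ is obtained by cutting each $d$-simplex into $d+1$ cubes, one at each vertex, and triangulating every cube as~$B_n^d$. The vertices of $M_n$ are colored independently, with color $i$ having probability~$p_i$.

\begin{theorem}[{\cite[Theorem~32]{EH}}]
\label{density}
For every nonempty $C\subseteq[k]$,
$$ \lim_{n\to\infty}\frac{\mathbb{E}\left[\chi\big((M_n)_C\big)\right]}{|\mathrm{vertices}(M_n)|}\;=\;\sum_{r=|C|}^{d+1}\stirling{d+1}{r}\,(r-1)!\,\sum_{X\subseteq C}(-1)^{|X|}\Big(-\sum_{i\in X}p_i\Big)^{r}, $$
where the braces denote Stirling numbers of the second kind.
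\end{theorem}

\begin{proof}
In any colored complex $K$, group the chains in~\eqref{chains} by their largest face~$\sigma$. By Lemma~\ref{link}, the group of $\sigma$ contributes $1-\chi(L_C(\sigma))$ to the Euler characteristic. This vanishes when $L_C(\sigma)$ is a ball. The remaining terms come from spheres of dimension $|\sigma|-|C|-1$, so
\begin{equation}
\label{chi}
\chi(K_C)\;=\;\sum_{\sigma\,:\;c(\sigma)=C}(-1)^{|\sigma|-|C|}\,.
\end{equation}
By inclusion-exclusion, a face with $r$ vertices satisfies $c(\sigma)=C$ with probability
$$ \sum_{X\subseteq C}(-1)^{|C|-|X|}\Big(\sum_{i\in X}p_i\Big)^r. $$

It remains to count these faces. Fix a vertex $v_1\in\{0,\dots,n-1\}^d$ of~$B_n^d$. The faces $v_1<\dots<v_r$ correspond to the ordered partitions of $[d+1]$ into $r$ nonempty blocks with $d+1$ in the last block, the first $r-1$ blocks being the supports of the differences $v_{j+1}-v_j$. There are $\stirling{d+1}{r}(r-1)!$ such partitions. If $M$ is cut into $q$ cubes, then only $O(n^{d-1})$ faces of $M_n$ meet their boundaries, so the number of faces with $r$ vertices is
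$$ q\,n^d\,\stirling{d+1}{r}\,(r-1)!\;+\;O(n^{d-1})\,. $$
In particular $M_n$ has $qn^d+O(n^{d-1})$ vertices. Taking expectations in~\eqref{chi} and dividing by this number gives the formula.
\end{proof}

\begin{thebibliography}{Mus20}

\bibitem[Coh67]{Cohen}
M.~M. Cohen. Simplicial structures and transverse cellularity. \emph{Ann. of Math.} 85 (1967), 218--245.

\bibitem[CS19]{CS}
M.~de Crouy-Chanel and D.~Simon. Random knots in three-dimensional three-colour percolation: numerical results and conjectures. \emph{J. Stat. Phys.} 176 (2019). arXiv:1811.09066.

\bibitem[EH22]{EH}
C.~Even-Zohar and J.~Hass. Random colorings in manifolds. arXiv:2207.03931, 2022.

\bibitem[Kni24]{Knill}
O.~Knill. Manifolds from partitions. arXiv:2401.07435, 2024.

\bibitem[Lic97]{Lickorish}
W.~B.~R. Lickorish. \emph{An Introduction to Knot Theory}. Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[Mus20]{Musin}
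O.~R. Musin. Homotopy groups and quantitative Sperner-type lemma. arXiv:2007.08715, revised version.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Ergebnisse der Mathematik und ihrer Grenzgebiete 69, Springer, 1972.

\bibitem[Sch53]{Schubert}
H.~Schubert. Knoten und Vollringe. \emph{Acta Math.} 90 (1953), 131--286.

\bibitem[SY14]{SY}
S.~Sheffield and A.~Yadin. Tricolor percolation and random paths in 3D. \emph{Electron. J. Probab.} 19 (2014).

\end{thebibliography}

\end{document}
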